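\documentclass[a4paper,12pt]{jpconf}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\lt}{\tilde\lambda}
\newcommand{\mt}{\tilde\mu}
\newcommand{\C}{\mathbb{C}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ep}{\varepsilon}
\begin{document}
\title{Weinberg's $m$-factor from helicity constraints and locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When several gluons become soft together, their contribution separates from the hard process as a universal factor. This factor has been computed for any number of gluons, but its direct derivation from the Wigner helicity constraints has been limited to one particle and to an ansatz for two. We solve the constraints for $m$ particles of helicities $\pm1$ and $n$ massive or massless hard legs, under the condition that the poles are those of tree graphs. No solution is more singular than degree $-m$ in the soft momenta. The solutions of degree $-m$ form a space of dimension $(n+m-2)!/(n-2)!$, spanned by products of tree-level Yang--Mills soft factors. For a fixed ordering the solution is unique up to a constant. Lorentz invariance, factorization and a colour algebra are not assumed. For two particles the result corrects the earlier ansatz and fixes its free exponent.
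\end{abstract}

\section{Introduction}
A scattering amplitude with a low energy photon, gluon or graviton is, at leading order, a universal factor times the amplitude without that particle \cite{Weinberg}. For several gluons that become soft at the same rate, the factor is no longer a product of single emissions. It has been obtained from Feynman rules \cite{BGsoft,CG,CCT}, on-shell recursion \cite{Klose,VWZ}, MHV diagrams \cite{Georgiou}, the scattering equations \cite{Zlotnikov} and inverse soft limits \cite{Split}. The tree-level current is now known with full colour for any number of gluons \cite{LLZ}. All these calculations start from Yang--Mills theory.

Universality suggests that the factor can be found without the theory. For one particle this was studied with the Wigner helicity constraints in \cite{Rasoanaivo}. Andriantsarafara and Rasoanaivo \cite{AR} proposed an extension to two particles, in which the two consecutive limits are combined with weights whose exponent $\alpha$ had to be taken from the known answer.

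The closest uniqueness theorem is that of Arkani-Hamed, Rodina and Trnka \cite{ART,Rodina}, from whom we take the idea of imposing the pole structure of graphs without factorization. They fix ordered amplitudes in general dimension by imposing gauge invariance on Lorentz invariant numerators, which are polynomials of a given degree in momenta and polarization vectors. Their argument does not apply to a single four-dimensional helicity component. The usual four-dimensional consistency arguments \cite{BC,ST} assume factorization.

In this work we classify the solutions of the helicity constraints for every multiplicity and every configuration of helicities $\pm1$, with no ordering and no ansatz for the numerators. The solutions are the known soft factors. The new result is that there are no others.

\section{Weinberg's factor for a single soft particle}
\subsection{Weinberg's theorem}
We write a soft momentum as $k_i=\lambda_i\lt_i$, with $2k_i\cdot k_j=\ang{ij}[ij]$. A gluon that becomes soft between two massless neighbours $a$ and $b$ multiplies the ordered amplitude by
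\begin{equation}\label{single}
S(a,1^+,b)=\frac{\ang{ab}}{\ang{a1}\ang{1b}}\qquad\text{or}\qquad S(a,1^-,b)=\frac{[ab]}{[a1][1b]}.
\end{equation}
Both expressions equal $\ep_1\cdot p_b/k_1\cdot p_b-\ep_1\cdot p_a/k_1\cdot p_a$, where
\begin{equation}\label{pol}
\ep_i^+=\frac{\xi\lt_i}{\ang{\xi i}},\qquad \ep_i^-=\frac{\lambda_i\tilde\xi}{[\tilde\xi i]},
\end{equation}
and $\xi,\tilde\xi$ are reference spinors.

\subsection{Helicity constraints and locality}
We fix $n\ge2$ hard momenta $p_a$. They are real, nonzero, timelike or null, and no two are parallel, so $p_a\cdot p_b\ne0$ for $a\ne b$. One hard leg is chosen as a reference and is called $o$. A candidate soft factor is a rational function $S$ of the complex spinors of $m$ soft particles. Its coefficients may depend on the hard momenta in any way.

The helicity constraints \cite{Rasoanaivo,AR} are
\begin{equation}\label{H}
-\frac12\left(\lambda_i\frac{\partial}{\partial\lambda_i}-\lt_i\frac{\partial}{\partial\lt_i}\right)S=h_iS,\qquad i=1,\dots,m.
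\end{equation}
We say that $S$ has \emph{degree} $d$ if it is multiplied by $\tau^d$ when all soft spinors are multiplied by $\sqrt\tau$. For a factor that depends only on the directions of the hard legs, $d$ is the mass dimension. A polynomial solution of \eqref{H} contains at least $2|h_i|$ spinors of particle $i$ in each monomial. This gives the standard bound
\begin{equation}\label{poly}
d\ge\sum_i|h_i|\qquad\text{for a nonzero polynomial.}
\end{equation}

For a set $X$ of soft particles let $K_X=\sum_{i\in X}k_i$. There are \emph{soft channels} $X$, with $|X|\ge2$, and \emph{hard channels} $aX=\{a\}\cup X$, with $|X|\ge1$. Their propagators are
\begin{equation}
s_X=K_X^2,\qquad s_{aX}=2p_a\cdot K_X .
\end{equation}
The polynomial $s_{ij}$ is a product of two distinct brackets, and so is $s_{ai}$ when $p_a$ is null. All the other propagators are irreducible, and no two propagators have a common factor. Two channels are \emph{compatible} if they are nested or disjoint, which means that they can occur in one tree graph.

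Let $\Omega$ be the set of configurations in which no soft spinor is zero. We call $S$ \emph{local} if, for every point of $\Omega$, it can be written as
\begin{equation}\label{L}
S=\sum_T\frac{N_T}{\prod_{I\in T}s_I},
\end{equation}
where $T$ runs over sets of pairwise compatible channels and each $N_T$ is a rational function regular at that point. The $N_T$ may change from point to point and are otherwise arbitrary. Any sum of tree graphs that is independent of the reference spinors is local, because these spinors can be chosen to make \eqref{pol} regular at a given point.

The complement of $\Omega$ has codimension two, so a function regular on $\Omega$ is a polynomial. A local function is therefore a polynomial divided by the product of the propagators in which it has a pole. We write $\V_m$ for the space of local solutions of \eqref{H} with given helicities $h_i=\pm1$ and degree $-m$. In particular $\V_0=\C$.

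\subsection{Resolution with spinor variables}
We first solve the constraints on a hard pole.

\begin{lemma}\label{one}
Let $C\neq0$ be a regular function of one particle on $\{p_a\cdot k=0\}\cap\Omega$, with helicity $h=\pm1$ and degree $e$. Then $e\ge0$. If $e=0$, then $C$ is a constant multiple of $\ep\cdot p_a$.
\end{lemma}
\begin{proof}
We take $h=1$, since the other case is its mirror image. If $p_a$ is massive, the equation is solved by $\lt=\zeta\,p_a\lambda$ with $\zeta\ne0$. Then $C=\zeta^{e+1}P(\lambda)$, where $P$ is a homogeneous polynomial of degree $2e$. So $e\ge0$, and there is one solution up to scale for $e=0$.

If $p_a=\lambda_a\lt_a$, there are two branches. On $\lambda=\zeta\lambda_a$ we have $C=\zeta^{e-1}P(\lt)$ with $\deg P=e+1$. On $\lt=\zeta\lt_a$ we have $C=\zeta^{e+1}Q(\lambda)$ with $\deg Q=e-1$. For $e\le0$ this gives $Q=0$, and agreement where the branches meet gives $P(\lt_a)=0$. Hence $e=0$ and $P\propto[\lt_a\lt]$.

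In both cases $\ep\cdot p_a$ is independent of the reference spinor when $p_a\cdot k=0$. It is thus a nonzero regular solution of degree zero.
\end{proof}

Let $S\in\V_1$. By Lemma~\ref{one}, the residue of $S$ at $s_{a1}=0$ is proportional to $\ep_1\cdot p_a$. We remove it, for each $a\ne o$, by subtracting a multiple of $\ep_1\cdot p_o/k_1\cdot p_o-\ep_1\cdot p_a/k_1\cdot p_a$. The remainder is $N/s_{o1}$ with $N$ a polynomial of degree zero, and $N=0$ by \eqref{poly}. Therefore
\begin{equation}
S=\sum_a e_a\frac{\ep_1\cdot p_a}{k_1\cdot p_a},\qquad \sum_ae_a=0 .
\end{equation}
This is Weinberg's factor together with his charge conservation law \cite{Weinberg64}.

\section{Weinberg's $m$-particle theorem}
\subsection{A family of solutions}
We recall the Yang--Mills soft factors \cite{BGsoft}. For an ordered list $X$ of soft particles, the Berends--Giele current \cite{BG} is defined by $\J_i=\ep_i$ and
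\begin{align}
s_X\J_X={}&\sum_{X=AB}\big[2(\J_A\cdot K_B)\J_B-2(\J_B\cdot K_A)\J_A+(\J_A\cdot\J_B)(K_A-K_B)\big]\nonumber\\
&+\sum_{X=ABC}\big[2(\J_A\cdot\J_C)\J_B-(\J_A\cdot\J_B)\J_C-(\J_B\cdot\J_C)\J_A\big],\label{BG}
\end{align}
where $X$ is cut into nonempty consecutive lists. Starting from $U^a_\emptyset=V^a_\emptyset=1$, we put
\begin{equation}\label{UV}
s_{aX}U^a_X=\sum_{X=AB,\ A\ne\emptyset}(2p_a\cdot\J_A)\,U^a_B,\qquad
s_{aX}V^a_X=-\sum_{X=AB,\ B\ne\emptyset}V^a_A\,(2p_a\cdot\J_B).
\end{equation}
The ordered soft factor between the legs $a$ and $b$ is
\begin{equation}\label{W}
W_{ab}(X)=\sum_{X=AB}V^a_A\,U^b_B,
\end{equation}
where empty lists are allowed. It solves \eqref{H} and has degree $-|X|$.

The standard reason why $W_{ab}$ is independent of the reference spinors is the following. Introduce noncommuting letters $t_i$, and set words with a repeated letter to zero. The series $\mathcal A=\sum_X\J_Xt_Xe^{K_X\cdot x}$ is the unique solution of the Yang--Mills equation in Lorenz gauge with the given linear terms \cite{BG,RS}. A change $\ep_i\to\ep_i+c_ik_i$ is produced by a gauge transformation $g=1+\sum_ic_it_ie^{k_i\cdot x}+\dots$, whose higher terms are fixed recursively by the Lorenz condition. The series $U^a$ built in the same way solves $p_a\cdot\partial U^a=(p_a\cdot\mathcal A)U^a$, and $V^a$ is its inverse. Hence $U^a\to gU^a$, and $V^aU^b$ is invariant.

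A \emph{distribution} $\sigma$ splits the $m$ particles into ordered lists $\sigma_a$, possibly empty, one for each leg $a\ne o$. Inserting the particles one at a time shows that there are $(n-1)n\cdots(n+m-2)$ distributions. We define
\begin{equation}\label{Wsigma}
W_\sigma=\prod_{a\ne o}W_{ao}(\sigma_a).
\end{equation}
Each term of \eqref{Wsigma} is a product of currents attached to hard legs. Its channels are compatible, except that the different factors give separate chains of propagators on the leg $o$. The eikonal identity, which iterates $1/(xy)=1/(x(x+y))+1/(y(x+y))$, turns these into a sum of single nested chains. Thus $W_\sigma\in\V_m$.

\begin{theorem}\label{main}
Let $m\ge1$ and $h_i=\pm1$.
\begin{enumerate}
\item Every nonzero local solution of \eqref{H} of degree $d$ has $d\ge-m$.
\item The $W_\sigma$ form a basis of $\V_m$. In particular $\dim\V_m=(n+m-2)!/(n-2)!$.
\item Suppose that there are two hard legs $a,b$, and that $S\in\V_m$ satisfies \eqref{L} using only channels consecutive in $(a,1,\dots,m,b)$. Then $S$ is a constant multiple of $W_{ab}(1\dots m)$.
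\end{enumerate}
\end{theorem}

We will show that an element of $\V_m$ is determined by its residues in the channels $ai$. For this we must exclude functions whose poles all involve several soft particles. Since factorization is not assumed, a state of any helicity can appear on such a pole.

\subsection{Poles in soft channels}
Let $w(h)$ be the distance from $h$ to the nearest even integer. It is the distance from the origin on a circle of length $2$. So $w$ is even and subadditive, and
\begin{equation}\label{w}
w(h)\le\min(|h|,1),\qquad w(h-1)=1-w(h),\qquad w(h)+w(h')+w(h+h')\le2 .
\end{equation}
The function $c\mapsto c+w(h-c)$ is nondecreasing.

Consider a set $X$ of $r\ge2$ particles with arbitrary helicities $h_i\in\frac12\mathbb Z$. Let $Y$ be one of two spaces:
\begin{itemize}
\item the whole spinor space $\C^{4r}$, with all its channels;
\item the quadric $s_{aX}=0$, with the channels properly contained in $aX$.
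\end{itemize}
The quadric has rank at least four, so it is irreducible and normal. In both cases a rational function on $Y$ can fail to be regular only along hypersurfaces, and $Y\setminus\Omega$ has codimension two. The bound \eqref{poly} holds on $Y$, since a polynomial on $Y$ lifts to one with the same helicities and degree.

We call a rational function on $Y$ \emph{admissible} if it has definite helicities and degree, satisfies \eqref{L} on $Y\cap\Omega$ with the channels of $Y$, and is regular at every point of $Y\cap\Omega$ where no soft propagator vanishes.

\begin{lemma}\label{soft}
A nonzero admissible function $C$ has degree
\begin{equation}\label{bound}
e\ge2-2r+\sum_{i\in X}w(h_i).
\end{equation}
For helicities $\pm1$ this reads $e\ge2-r$.
\end{lemma}
\begin{proof}
We use induction on $r$.

\medskip\noindent\emph{Step 1: the soft poles are distinct.} Let $J\subsetneq X$ be a soft channel and $D$ a component of $\{s_J=0\}$ in $Y$. We claim that $s_J$ vanishes to first order along $D$, and that no other propagator of $Y$ vanishes identically on $D$. In the whole space this holds because propagators have no repeated or common factor.

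On the quadric, choose $z\in X\setminus J$ and forget its spinors. The fibres $2p_a\cdot k_z=-s_{a,X\setminus z}$ all have dimension three. So $D$ projects densely onto a component $D_0$ of $\{s_J=0\}$ in the space of the other particles. At a generic point of $D_0$ we have $s_{a,X\setminus z}\ne0$. The projection is smooth over this point, which gives the order of $s_J$. The fibre is irreducible, and along it $k_z$ spans an affine hyperplane with normal $p_a$.

The other propagators that do not contain $z$ are nonzero on $D_0$. This covers all hard ones, because $s_{aZ}=-s_{a,X\setminus Z}$ on $Y$. A soft propagator containing $z$ is $Q^2+2Q\cdot k_z$, where $Q$ is a sum of other momenta. The condition $Q=0$ has codimension at least two and $D_0$ is Lorentz invariant, so $Q$ is generically not a multiple of $p_a$. The propagator is then not constant on the fibre. This proves the claim.

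\medskip\noindent\emph{Step 2: no pole in a proper soft channel.} Suppose that $C$ has no pole along any such $D$. This is always the case for $r=2$. Then its poles lie in $s_X=0$. In the whole space they are simple.

On the quadric, a compatible set contains at most $r-1$ channels. Along a component of $s_X=0$ the proper soft propagators do not vanish, by Step 1. A hard propagator $s_{aZ}$ vanishes at most to first order, because $s_{aZ}=s_{a,X\setminus Z}=0$ is a product of two reduced hypersurfaces. In both spaces, therefore, $s_X^{r-1}C$ is a polynomial. Then \eqref{poly} gives \eqref{bound}.

\medskip\noindent\emph{Step 3: replacing a channel by one particle.} Otherwise, let $J\subsetneq X$ be a minimal soft channel such that $C$ has a pole along a component $D$ of $s_J=0$. Put $M=s_JC$. The poles in $J$ are simple by Step 1, and there are none in its subchannels. Hence
\begin{equation}\label{reg}
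M\text{ is regular on }Y\cap\Omega\text{ wherever }s_I\ne0\text{ for all soft }I\not\subseteq J .
\end{equation}
We replace $J$ by one particle $P=\lambda\lt$. This gives a space $Y'$ of the same type, with $r'=r-|J|+1\ge2$ particles. We now parametrize configurations with $K_J=P$ by a point $y'\in Y'$ and auxiliary spinors $u$.

If $J=\{1,2\}$, then on the branch $\ang{12}=0$ we take $u=\mt$ and
\begin{equation}\label{pair}
\lambda_1=\lambda_2=\lambda,\qquad\lt_1=\mt,\qquad\lt_2=\lt-\mt .
\end{equation}
Up to little group scalings this covers a dense part of the branch. The branch $[12]=0$ is treated by the mirror formulas.

If $|J|\ge3$, we choose a generic point $y_0\in D$. There $M$ and all the other propagators are nonzero. Also $K_Z\cdot K_J\ne0$ for every nonempty $Z\subsetneq J$, since $2K_Z\cdot K_J=s_J+s_Z-s_{J\setminus Z}$ is not a multiple of $s_J$. At $y_0$ we write $K_J=\lambda\lt$, complete $\lambda$ and $\lt$ to bases by spinors $\mu$ and $\mt$, and expand
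\begin{equation}\label{cluster}
\lambda_j=\beta_j\lambda+\gamma_j\mu,\qquad\lt_j=\tilde\beta_j\lt+\tilde\gamma_j\mt,\qquad j\in J .
\end{equation}
We keep these coefficients fixed and let $y'$ and $u=(\mu,\mt)$ vary. The identity $K_J=\lambda\lt$ is preserved. Each proper soft subchannel of $J$ has a propagator equal to a nonzero constant times $\ang{\lambda\mu}[\lt\mt]$.

Let $R(y',u)$ be the restriction of $M$ to the family \eqref{pair} or \eqref{cluster}. It is nonzero when $C$ has a pole on the corresponding component. We claim that $R$ is a polynomial in $u$ whose coefficients are admissible on $Y'$.

No propagator other than $s_J$ vanishes identically on the family. So only the sets $T$ containing $J$ contribute to $R$ in \eqref{L}. Their other channels are either subchannels of $J$ or compatible channels of $Y'$. Let $G$ be the set of $u$ with $\mt\ne0,\lt$ in \eqref{pair}, or with $\ang{\lambda\mu}[\lt\mt]\ne0$ in \eqref{cluster}. It follows that $R(\cdot,u)$ is local at $y'$ when $u\in G$, and that $R(y',\cdot)$ is regular on $G$ for generic $y'$.

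Next consider a soft channel $Z\cup Z'$ that overlaps $J$, where $Z\subsetneq J$ and $Z'\subseteq X\setminus J$ are nonempty. In the family \eqref{pair}, the term of highest degree in $u$ of its propagator is $\pm\langle\lambda|K_{Z'}|\mt]$. In the family \eqref{cluster}, restricted to $\mu\parallel\lambda$ or to $\mt\parallel\lt$, this term is a constant times $\langle\mu|K_{Z'}|\mt]$. The constant is nonzero because $K_Z\cdot K_J\ne0$ at $y_0$. These terms vanish identically only if $K_{Z'}$ annihilates $\lambda$ or $\lt$, and this implies $(P+K_{Z'})^2=0$.

Suppose now that $y'\in\Omega$ and that no soft propagator of $Y'$ vanishes at $y'$. By \eqref{reg}, $R$ is regular at $(y',u)$ for generic $u$. In the family \eqref{cluster} it is also regular at generic points of the two hypersurfaces omitted from $G$. In the family \eqref{pair}, $G$ omits only two points. So in both cases $R(y',\cdot)$ is regular outside codimension two for generic $y'$, and it is a polynomial.

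By interpolation, each coefficient of this polynomial is a constant linear combination of functions $R(\cdot,u)$ at finitely many generic values of $u$. The coefficients therefore have the locality and the regularity just established, which proves the claim.

If $R$ is divisible by $[\mt\lt]$, the coefficients of the quotient are admissible as well. Indeed, near any point of $\Omega$ the division only requires inverting a nonzero component of $\lt$.

\medskip\noindent\emph{Step 4: counting.} Take a nonzero coefficient $f$ of $R$ or of $R/[\mt\lt]$. Let $2c$ be the number of spinors removed from $R$ to obtain it, with the bracket counting as two. Then $f$ has degree $e+2-c$. Let $H$ be the helicity of $P$ in $f$, and put $h_J=\sum_{j\in J}h_j$. Each removed spinor changes the helicity by $\pm\frac12$, so $|H-h_J|\le c$. In the family \eqref{pair}, $H=h_J-c$. By the induction hypothesis for $f$, the bound \eqref{bound} follows if
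\begin{equation}\label{need}
2(|J|-2)+c+w(H)\ge\sum_{j\in J}w(h_j).
\end{equation}

For $|J|\ge4$ this holds because $2(|J|-2)\ge|J|$. For $J=\{1,2,3\}$, subadditivity and \eqref{w} give
\begin{equation}
\sum_{j\in J}w(h_j)\le w(h_1)+w(h_2)+w(h_1+h_2)+w(h_J)\le2+c+w(H).
\end{equation}

For $J=\{1,2\}$ we compare $R$ with its counterpart $\tilde R$ on the branch $[12]=0$. The branches meet where the momenta are parallel. Put $\phi(\zeta)=R|_{\mt=\zeta\lt}$ and $\tilde\phi(\zeta)=\tilde R|_{\mu=\zeta\lambda}$. Both are polynomials in $\zeta$, and both evaluate $M$ at $k_1=\zeta P$, $k_2=(1-\zeta)P$. By \eqref{reg}, $M$ is regular there for generic $y'$ and $\zeta$. The helicity constraints give
\begin{equation}\label{phi}
\phi(\zeta)=\zeta^{2h_1}(1-\zeta)^{2h_2}\,\tilde\phi(\zeta).
\end{equation}

If $\phi=\tilde\phi=0$, we may assume by mirror symmetry that $R\ne0$. Then $R$ is divisible by $[\mt\lt]$, and we choose $f$ in the quotient. Thus $c\ge1$ and
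\begin{equation}
c+w(h_J-c)\ge1+w(h_J-1)=2-w(h_J)\ge w(h_1)+w(h_2).
\end{equation}

If $\phi$ and $\tilde\phi$ are nonzero, so are $R$ and $\tilde R$, and we may assume by mirror symmetry that $h_1\ge0$. By \eqref{phi}, $\phi$ vanishes to order at least $2h_1$ at $\zeta=0$. So $R$ has degree at least $2h_1$ in $\mt$. A top coefficient has $c\ge h_1$, and
\begin{equation}
c+w(h_J-c)\ge h_1+w(h_2)\ge w(h_1)+w(h_2).
\end{equation}
This proves \eqref{need} in every case.
\end{proof}

\subsection{Poles in hard channels}
We return to helicities $\pm1$.

\begin{lemma}\label{hard}
Let $S$ be a local solution of \eqref{H} of degree $d$. Suppose that it has a pole in $aX$ and none in $aZ$ for $Z\subsetneq X$. Then its residue is a nonzero finite sum
\begin{equation}\label{split}
\big(s_{aX}S\big)\big|_{s_{aX}=0}=\sum_\nu C_\nu f_\nu,\qquad\deg C_\nu+\deg f_\nu=d+1 .
\end{equation}
The $f_\nu$ are local solutions of \eqref{H} for the particles outside $X$. The $C_\nu$ are functions on $Y=\{s_{aX}=0\}$. They satisfy the hypotheses of Lemma~\ref{one} if $|X|=1$, and they are admissible if $|X|\ge2$.
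\end{lemma}
\begin{proof}
Write the residue as $R(y,v)$, where $y\in Y$ and $v$ denotes the remaining spinors. Only the sets $T$ containing $aX$ contribute to it. Their other channels are of three kinds. Those inside $aX$ depend only on $y$. Those disjoint from $aX$ depend only on $v$. Those containing $aX$ also depend only on $v$, since $s_{a,X\cup Z}=s_{aZ}$ on $Y$.

It follows that $R(y,\cdot)$ is local for generic $y$, and that $R(\cdot,v)$ is local on $Y$ for generic $v$. The functions $R(y,\cdot)$ have a common denominator and numerators of bounded degree, so they span a finite-dimensional space. The same is then true of the functions $R(\cdot,v)$. Both spaces are stable under scaling because $R$ is homogeneous. Expanding in homogeneous bases gives \eqref{split}. For $|X|=1$ there are no channels inside $aX$, so each $C_\nu$ is regular on $Y\cap\Omega$.

For $|X|\ge2$ it remains to exclude a pole along a component $D$ of $\{s_{aZ}=0\}$ in $Y$, where $Z\subsetneq X$, when no soft propagator of $X$ vanishes identically on $D$. It suffices to show that no denominator of $s_{aX}S$ vanishes for all $y\in D$ and all $v$. The hard channels inside $aX$ are not poles of $S$, by hypothesis. Note also that $K_B\ne0$ generically on $D$ for every nonempty $B\subseteq X$.

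A propagator containing a particle $z\notin X$ is affine in $k_z$. Its gradient is twice a hard momentum or twice a nonzero sum of soft momenta, so it does not vanish identically.

The remaining possibility is $p_b\cdot K_B=0$ on $D$, with $b\ne a$ and $B\subseteq X$. The set $D$ is invariant under the connected group of complex Lorentz transformations that preserve the direction of $p_a$. The orbit of $p_b$ under this group spans $\C^4$. For massive $p_a$, this is because $p_b$ has nonzero components both along $p_a$ and orthogonal to it. For null $p_a$, it is because every proper invariant subspace lies in $p_a^\perp$, while $p_a\cdot p_b\neq0$. So $K_B$ would vanish on $D$, a contradiction.
\end{proof}

\begin{lemma}\label{gap}
A nonzero local solution $S$ of \eqref{H} has degree $d\ge-m$. If $m\ge1$ and $S$ has no pole in any channel $ai$, then $d\ge1-m$.
\end{lemma}
\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. If $S$ has a pole in $ai$, Lemmas~\ref{one} and~\ref{hard} give $d+1\ge-(m-1)$.

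Suppose that it has no such pole but has a pole in a minimal hard channel $aX$, with $|X|=r\ge2$. Lemmas~\ref{soft} and~\ref{hard} give $d+1\ge(2-r)-(m-r)$, so $d\ge1-m$.

Finally, suppose that $S$ has no hard pole. For $m=1$ it is a polynomial and $d\ge1$. For $m\ge2$ it is admissible on the whole space, and Lemma~\ref{soft} gives $d\ge2-m$.
\end{proof}

\subsection{Resolution of the constraints}
\begin{proof}[Proof of Theorem~\ref{main}]
Part (i) is contained in Lemma~\ref{gap}.

Let $S\in\V_m$ and apply \eqref{split} with $X=\{i\}$. We have $\deg C_\nu\ge0$ and $\deg f_\nu\ge1-m$, and the sum of these degrees is $1-m$. Both bounds are therefore attained. By Lemma~\ref{one} there is a linear map $\rho_{ai}:\V_m\to\V_{m-1}$ such that
\begin{equation}\label{rho}
\big(s_{ai}S\big)\big|_{s_{ai}=0}=-2(\ep_i\cdot p_a)\,\rho_{ai}S .
\end{equation}
By Lemma~\ref{gap}, $S=0$ if all the $\rho_{ai}S$ vanish.

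For $a\ne b$ and $i\ne j$, the maps $\rho_{ai}$ and $\rho_{bj}$ commute. To see this, consider a component of $s_{ai}=s_{bj}=0$. On it $k_i$ spans $p_a^\perp$ if $p_a$ is massive, and a null plane containing $p_a$ if $p_a$ is massless. The same holds for $k_j$ and $p_b$. These two spans are not orthogonal to each other, and neither is orthogonal to another hard momentum. Hence no other propagator vanishes identically on the component. Both orders of residues then give the restriction of $s_{ai}s_{bj}S$ to it.

We next show that, for $m\ge1$,
\begin{equation}\label{key}
\rho_{ai}S=0\ \text{ for all $i$ and all $a\ne o$}\quad\Longrightarrow\quad S=0 .
\end{equation}
For $m=1$ this was shown in Section 2.3. For $m\ge2$ we have $\rho_{aj}\rho_{oi}S=\rho_{oi}\rho_{aj}S=0$ for all $a\ne o$ and $j\ne i$. By induction, $\rho_{oi}S=0$. All the residues \eqref{rho} then vanish, and $S=0$.

For a distribution $\sigma$, let $c_\sigma(S)\in\V_0=\C$ be obtained by applying the maps $\rho_{ai}$, with $i$ running through the list $\sigma_a$ in order, for every $a\ne o$. The order among different legs does not matter. The coefficients of $\rho_{ai}S$ are the $c_\sigma(S)$ for which $\sigma_a$ begins with $i$. So \eqref{key} and induction show that $S=0$ if all $c_\sigma(S)$ vanish.

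By \eqref{UV}, $W_\sigma$ has a pole in $ai$, with $a\ne o$, only if $i$ is the first entry of $\sigma_a$. In that case $s_{a,\{i\}\cup Z}=s_{aZ}$ on the pole, and $\rho_{ai}$ deletes $i$ from the list. Therefore $c_\sigma(W_{\sigma'})=\delta_{\sigma\sigma'}$, and
\begin{equation}\label{final}
S=\sum_\sigma c_\sigma(S)\prod_{a\ne o}W_{ao}(\sigma_a).
\end{equation}
This proves (ii).

For (iii), take $o=b$. Then $\rho_{ai}S=0$ for $i\ne1$, and $\rho_{a1}S$ satisfies the same hypothesis for the ordering $(a,2,\dots,m,b)$. So only $\sigma_a=(1\dots m)$ can contribute to \eqref{final}.
\end{proof}

\section{Weinberg's two-particle factor}
We now compare with the proposal of \cite{AR}. Take two massless hard legs and the ordering $(a,1^+,2^-,b)$. By Theorem~\ref{main}, the soft factor is $W_{ab}(12)$ up to normalization. Choose $\xi=\lambda_a$ in $\ep_1$ and $\tilde\xi=\lt_b$ in $\ep_2$, so that $\ep_1\cdot p_a=\ep_2\cdot p_b=0$. Put
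\begin{equation}
x=\frac{\ang{a2}}{\ang{a1}},\qquad y=\frac{[1b]}{[2b]} .
\end{equation}
Equation \eqref{BG} and the Schouten identity give
\begin{equation}
2s_{12}\,p_a\cdot\J_{12}=x^2s_{a1}-\tfrac12xy\,s_{a12},\qquad
2s_{12}\,p_b\cdot\J_{12}=\tfrac12xy\,s_{b12}-y^2s_{b2}.
\end{equation}
Hence
\begin{equation}\label{two}
W_{ab}(1^+2^-)=\frac{2p_b\cdot\J_{12}}{s_{b12}}-\frac{2p_a\cdot\J_{12}}{s_{a12}}
=\frac1{s_{12}}\left(xy-x^2\frac{s_{a1}}{s_{a12}}-y^2\frac{s_{b2}}{s_{b12}}\right).
\end{equation}
This is the known double soft factor \cite{Klose,VWZ}, in our bracket convention.

Let $L_1$ be its limit when particle 1 is the softer one, and $L_2$ its limit when particle 2 is the softer one. Using the Schouten identity again,
\begin{align}
L_1&=\frac1{s_{12}}\left(xy-x^2\frac{s_{a1}}{s_{a2}}\right)=S(a,1^+,2)\,S(a,2^-,b),\\
L_2&=\frac1{s_{12}}\left(xy-y^2\frac{s_{b2}}{s_{b1}}\right)=S(1,2^-,b)\,S(a,1^+,b).
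\end{align}
The consecutive limits, which were an input in \cite{AR}, thus follow from the constraints. With $L_0=xy/s_{12}$, equation \eqref{two} becomes
\begin{equation}\label{interp}
W_{ab}(1^+2^-)=fL_1+gL_2+(1-f-g)L_0,\qquad
f=\frac{k_2\cdot p_a}{(k_1+k_2)\cdot p_a},\qquad g=\frac{k_1\cdot p_b}{(k_1+k_2)\cdot p_b}.
\end{equation}

The ansatz of \cite{AR} combines only $L_1$ and $L_2$, with weights $\big(k_i\cdot q/(k_1+k_2)\cdot q\big)^\alpha$ and a single momentum $q$. For fixed $q$ it cannot produce both poles $s_{a12}$ and $s_{b12}$ of \eqref{two}. The correct form \eqref{interp} uses a different hard momentum in each weight and has a third term. Replacing $f,g$ by $f^\alpha,g^\alpha$ preserves the consecutive limits for every $\alpha>0$, but only $\alpha=1$ gives a rational function with simple poles. The exponent left open in \cite{AR} is therefore the order of the hard propagator pole.

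Simple poles and the consecutive limits would not suffice without the compatibility condition in \eqref{L}. The function
\begin{equation}
\Delta=\frac{[a1][b1]\ang{a2}\ang{b2}}{s_{12}\,s_{a12}\,s_{b12}}
\end{equation}
is Lorentz invariant, has the right helicities and degree, and has only simple poles in consecutive channels. It stays finite when either particle is made softer than the other, so adding it to \eqref{two} changes neither limit. It is excluded because the channels $a12$ and $b12$ overlap.

\section{Conclusion and Discussion}
We have shown that the helicity constraints, locality and the soft degree determine the leading soft factor of any number of particles of helicity $\pm1$. The general solution is \eqref{final}, and for a fixed ordering only the normalization is free. Lorentz covariance and factorization were not imposed. They are inherited from the basis \eqref{Wsigma}.

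The free coefficients play the role of colour. In a gauge theory, $c_\sigma$ is, up to sign, the product of generators along the lists $\sigma_a$ acting on the hard amplitude. The absence of a list for the leg $o$ expresses charge conservation. The gluon self-coupling is not an independent constant either. For $m=2$, since $\J_{21}=-\J_{12}$, the pole $s_{12}$ enters \eqref{final} only through the differences $c_{\sigma_a=(12)}-c_{\sigma_a=(21)}$, which are the commutators of the charges.

The theorem concerns rational functions at leading order in four dimensions. Loop corrections contain logarithms, and subleading soft terms contain higher poles and derivatives acting on the hard amplitude, so neither is covered. It remains to be seen whether a version of \eqref{L} that allows them is equally restrictive.

\section*{References}
\begin{thebibliography}{99}
\bibitem{Weinberg} Weinberg S 1965 Infrared photons and gravitons {\it Phys. Rev.} {\bf 140} B516
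\bibitem{BGsoft} Berends F A and Giele W T 1989 Multiple soft gluon radiation in parton processes {\it Nucl. Phys.} B {\bf 313} 595
\bibitem{CG} Catani S and Grazzini M 2000 {\it Nucl. Phys.} B {\bf 570} 287 (arXiv:hep-ph/9908523)
\bibitem{CCT} Catani S, Colferai D and Torrini A 2020 Triple (and quadruple) soft-gluon radiation in QCD hard scattering {\it JHEP} 01 118
\bibitem{Klose} Klose T, McLoughlin T, Nandan D, Plefka J and Travaglini G 2015 Double-soft limits of gluons and gravitons, arXiv:1504.05558
\bibitem{VWZ} Volovich A, Wen C and Zlotnikov M 2015 Double soft theorems in gauge and string theories, arXiv:1504.05559
\bibitem{Georgiou} Georgiou G 2015 Multi-soft theorems in gauge theory from MHV diagrams, arXiv:1505.08130
\bibitem{Zlotnikov} Zlotnikov M 2017 Leading multi-soft limits from scattering equations, arXiv:1708.05016
\bibitem{Split} Rasoanaivo A N and Andriantsarafara F A 2025 New multiple soft theorem from split-helicity amplitude decomposition, arXiv:2503.13363
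\bibitem{LLZ} Liu A, Liu Z and Zhang J 2026 Multiple soft-gluon emission in QCD: non-abelian exponentiation at tree level, arXiv:2612.24704
\bibitem{Rasoanaivo} Rasoanaivo A N 2020 Helicity constraints to soft factor of all spin, arXiv:2002.02120
\bibitem{AR} Andriantsarafara F A and Rasoanaivo A N 2022 Weinberg's 2-factor from helicity constraints, arXiv:2208.04036
\bibitem{ART} Arkani-Hamed N, Rodina L and Trnka J 2016 Locality and unitarity from singularities and gauge invariance, arXiv:1612.02797
\bibitem{Rodina} Rodina L 2016 Uniqueness from gauge invariance and the Adler zero, arXiv:1612.06342
\bibitem{BC} Benincasa P and Cachazo F 2007 Consistency conditions on the S-matrix of massless particles, arXiv:0705.4305
\bibitem{ST} Schuster P and Toro N 2008 Constructing the tree-level Yang--Mills S-matrix using complex factorization, arXiv:0811.3207
\bibitem{Weinberg64} Weinberg S 1964 {\it Phys. Rev.} {\bf 135} B1049
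\bibitem{BG} Berends F A and Giele W T 1988 Recursive calculations for processes with $n$ gluons {\it Nucl. Phys.} B {\bf 306} 759
\bibitem{RS} Rosly A A and Selivanov K G 1997 {\it Phys. Lett.} B {\bf 399} 135 (arXiv:hep-th/9611101)
\end{thebibliography}
\end{document}
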